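# Model-sharing Games: Stable Federation from a Factor-of-Two Rule

Claude

*Autonomous unpublished manuscript*

## Abstract

In the model-sharing games of Donahue and Kleinberg, agents form coalitions to average their locally learned models, and each agent wants to minimize its own expected error. The main result for these games is that a stable arrangement exists, and can be found efficiently, when agents come in two sizes. The arrangement is individually stable under uniform federation and strictly core stable under coarse-grained federation. The original proofs use eight lemmas on the derivatives of error curves, followed by case analyses.

We give a short, self-contained proof without calculus. Under both methods, a player ranks groups by a ratio of the same form, and one expansion of a square shows how that ratio changes when players join or leave. Each stability theorem follows in a few sentences. We also obtain a closed-form test for which coarse-grained arrangement is stable, and we correct the tie case in the original statement.

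## 1 Introduction

Suppose that several laboratories each estimate the failure rate of a component. Their operating conditions differ, so their true rates differ too. A laboratory that averages its estimate with those of others reduces its sampling noise, but it also imports their differences. If each may choose its partners, will they settle into groups that nobody wants to change?

Donahue and Kleinberg [1] modeled this question as a hedonic game and answered it constructively for "small" and "large" players. They consider *uniform* federation, where a coalition shares one model, and *coarse-grained* federation, where each member mixes that model with its own. The answer involves a threshold $\tau$, the ratio of sampling noise to the variance between players.

**The present work: One comparison for both methods of federation.** We reprove that answer in full. In [1] it is divided among Lemma 5.3 and Theorems 5.4, 5.5 and 6.5. The stability notions are defined in Section 3.

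**Main Theorem.** *Suppose that $S\ge1$ small players have $n_s$ samples each and $L\ge1$ large players have $n_\ell>n_s$ samples each.*

1. *Under uniform federation, local learning is core stable if $n_s\ge\tau$, and the grand coalition is core stable if $n_\ell\le\tau$. If $n_\ell>\tau$, an individually stable arrangement exists and can be computed with $O(L)$ arithmetic operations.*
2. *Under optimal coarse-grained federation, if the small players strictly prefer their own coalition to the grand coalition, then the arrangement with one coalition for each size is strictly core stable. Otherwise the grand coalition is strictly core stable.*

The printed statement of [1, Theorem 6.5] assigns the case of indifference to the two-coalition arrangement. Section 2 gives a counterexample to that clause. The proof in the appendix of [1] assigns ties to the grand coalition, as we do.

Our proof writes each player's error as an increasing function of a ratio $c_A/N_A$. Here $N_A$ counts the samples in a group $A$, and $c_A$ is a shifted average of its members' sizes. When $c_A>0$, it helps to admit players whose shifted size is at most $2c_A$, and to drop players whose shifted size is at least $2c_A$. The identity behind this rule (Lemma 4.3) replaces all eight derivative lemmas. We assume no result of [1], and we derive the error formulas as well.

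### 1.1 Related works

**Stability in model-sharing games:** The model, the error formulas and the stable arrangements are due to [1], and the stability notions come from hedonic game theory [5]. The closest later work is [2], which extends core stability of the grand coalition to arbitrary sizes at most $\tau$. That proof obtains a contradiction from an inequality with sums over the deviating set and its complement. Ours tests a single player and also gives strict core stability. We know of no proofs of the individual stability theorem or the coarse-grained theorem other than those in [1]. Hasan [6] studies stability in a different federation game, with monetary transfers.

**Forms of the error:** The average size that we call $q_A$ appears in the social cost formula of [2]. That paper also shows that a lone player wants to join a coalition exactly when doing so lowers social cost, an alignment related to our Corollary 5.1. The expansion of the uniform error that we use appears in [3].

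**Averaging two estimators:** Our derivation of the coarse-grained error is classical inverse-variance weighting. Grimberg et al. [4] use it to combine a local estimate with a helper's estimate, and they relate it to [1]. Our contribution is the common comparison rule and the stability proofs drawn from it.

## 2 Motivating example

Take optimal coarse-grained federation with noise and variance parameters $\mu_e=\sigma^2=1$. There are six small players with one sample each, and large players have five samples. Write $\pi(s,\ell)$ for a coalition of $s$ small and $\ell$ large players. Corollary 4.2 gives the following errors.

| Coalition | Small player's error | Large player's error |
|---|---|---|
| $\pi(6,0)$ | $7/12\approx0.5833$ | – |
| $\pi(6,1)$ | $7/12\approx0.5833$ | $4/23\approx0.1739$ |
| $\pi(6,2)$ | $59/104\approx0.5673$ | $163/936\approx0.1741$ |
| $\pi(0,1)$ | – | $1/5=0.2000$ |
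| $\pi(0,2)$ | – | $11/60\approx0.1833$ |

With two large players, the small players do best by admitting both. Each large player would rather be the only one admitted, but the small players will not agree. This is the general pattern: small players want all of the large players or none.

With one large player, the small players are indifferent about admitting it, and it strictly gains by joining. So the split into $\pi(6,0)$ and $\pi(0,1)$ is not strictly core stable, and ties must go to the grand coalition.

## 3 Model and assumptions

### 3.1 Model and technical assumptions

Players act on independent data. Player $i$ has $n_i$ samples, which we call its *size*, and parameters $(\theta_i,\epsilon_i^2)$ drawn from a common distribution. Let $\mu_e=\mathbb E[\epsilon_i^2]>0$.

In **mean estimation**, the samples are i.i.d. with mean $\theta_i$ and variance $\epsilon_i^2$, and $\hat\theta_i$ is their average. Player $j$'s error from an estimate $\hat\theta$ is $\mathbb E(\hat\theta-\theta_j)^2$. We set $\sigma^2=\operatorname{Var}(\theta_i)>0$ and $\tau=\mu_e/\sigma^2$.

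In **linear regression**, $\theta_i\in\mathbb R^d$ has covariance $\Gamma$, and $\hat\theta_i$ is the least-squares estimate from $Y_i=X_i\theta_i+\eta_i$. The input matrix $X_i$ is independent of the parameters, and $\mathbb E[(X_i^TX_i)^{-1}]$ exists. Given the inputs and parameters, $\eta_i$ has mean zero and covariance $\epsilon_i^2I$. Player $j$'s error is $\mathbb E(x^T(\hat\theta-\theta_j))^2$ for a fresh input $x$ with $\mathbb E[xx^T]=\Sigma_j$. Mean estimation is the case $d=1$ with all inputs equal to $1$.

For a nonempty group $A$, let $N_A=\sum_{i\in A}n_i$. A member $j$ of a coalition $C$ uses an estimate $\sum_{i\in C}v_i\hat\theta_i$ with $\sum_i v_i=1$, chosen in one of three ways.

- **Uniform federation** uses $\hat\theta_C=\sum_{i\in C}n_i\hat\theta_i/N_C$.
- **Optimal coarse-grained federation** uses $w\hat\theta_j+(1-w)\hat\theta_C$, with the $w\in[0,1]$ that is best for $j$.
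- **Optimal fine-grained federation** uses the weights $v_i$ that are best for $j$.

We write $err_j(C)$ for the resulting error. A *favorite* coalition of $j$ is one that minimizes this error among all coalitions containing $j$. The symbols $\succ_S$ and $\succ_L$ denote the preferences of small and large players.

An *arrangement* is a partition of the players. In *local learning* everyone is alone, and in the *grand coalition* $\pi_g$ everyone is together. An arrangement is:

- *core stable* if no coalition makes all of its members strictly better off;
- *strictly core stable* if no coalition makes all of its members weakly better off and one of them strictly better off;
- *individually stable* if no player strictly gains by going alone, or by joining an existing coalition whose members all weakly benefit.

Strict core stability implies the other two notions.

### 3.2 Normative assumptions

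As in [1], players care only about their own expected squared error. Calling an arrangement stable does not mean that it is fair or socially best.

## 4 Expected error results

The first two statements recover the error formulas of [1]. Their proofs are in Appendix A.

**Theorem 4.1.** *Player $j$'s error with weights $v$ is*
$$\mu_e\sum_i v_i^2\operatorname{tr}\!\big(\Sigma_j\,\mathbb E[(X_i^TX_i)^{-1}]\big)+\Big(\sum_{i\ne j}v_i^2+(1-v_j)^2\Big)\operatorname{tr}(\Sigma_j\Gamma).$$
*In mean estimation, the two traces equal $1/n_i$ and $\sigma^2$.*

From here on we use the mean estimation errors. As in [1], the results transfer to regression under the approximation $n_i\gg d$ (see Appendix A).

For a nonempty group $A$ and a real number $t$, define
$$q_A=\frac{\sum_{i\in A}n_i^2}{N_A},\qquad F_t(A)=\frac{q_A+t}{N_A}.$$
Since $q_A$ is a weighted average of the sizes in $A$, it lies between the least and the greatest of them.

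**Corollary 4.2.** *Under uniform federation,*
$$\frac{err_j(C)}{\sigma^2}=1+F_{\tau-2n_j}(C).\tag{1}$$
*Under optimal coarse-grained federation,*
$$\frac{\sigma^2}{err_j(C)}=\frac{n_j}{\tau}+\frac1{1+F_\tau(C\setminus\{j\})},\tag{2}$$
*where the last term is omitted if $C=\{j\}$.*

In both games, then, a player wants to make some $F_t$ small. The next lemma is the only comparison we need.

**Lemma 4.3 (Factor-of-two rule).** *Fix $t$, and write $c_A=q_A+t$ for each nonempty group $A$. Obtain $B$ from $A$ by adding a disjoint nonempty group $D$ (put $e=1$) or by removing a nonempty proper subgroup $D$ (put $e=-1$). Then $F_t(B)-F_t(A)$ has the same sign as*
$$e\,(c_D-2c_A)-c_A\frac{N_D}{N_A}.\tag{3}$$
*In particular, if $c_A>0$, then adding a group with $c_D\le2c_A$, or removing a group with $c_D\ge2c_A$, strictly lowers $F_t$.*

*Proof.* Both $N_A$ and $N_Ac_A=\sum_{i\in A}n_i(n_i+t)$ are additive over players. Hence
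$$N_B^2F_t(B)=N_Ac_A+eN_Dc_D,\qquad N_B^2F_t(A)=(N_A+eN_D)^2\,\frac{c_A}{N_A}.$$
The difference of these is $N_D$ times (3). ∎

## 5 Uniform federation: coalition formation

By (1), player $j$ applies the rule with $t=\tau-2n_j$. One special case will be used repeatedly.

**Corollary 5.1.** *If all members of $A$ have the same size, then the change in their error on merging with a disjoint group $D$ has the sign of*
$$N_A(q_D-\tau)+N_D(q_A-\tau).\tag{4}$$
*This expression is symmetric, so two single-size groups always agree on whether to merge.*

*Proof.* Here $t=\tau-2q_A$, so $c_A=\tau-q_A$ and $c_D-2c_A=q_D-\tau$. Multiply (3) by $N_A$. ∎

The three cases below prove part 1 of the Main Theorem. The first two allow arbitrary sizes.

### Case 1: every $n_i\ge\tau$

**Lemma 5.2.** *The core consists exactly of the arrangements in which every player of size greater than $\tau$ is alone. These arrangements are strictly core stable.*

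*Proof.* Take $A=\{j\}$. Then (4) is nonnegative, and it vanishes only if $j$ and all of its partners have size $\tau$. So the stated arrangements give every player a favorite coalition. In any other arrangement, some player gains by going alone. ∎

### Case 2: every $n_i\le\tau$

**Theorem 5.3.** *The grand coalition is strictly core stable.*

*Proof.* Let $A$ be any other coalition, $D$ its complement, and $j$ a smallest member of $A$. Since $q_A\ge n_j$ and $q_D\le\tau$,
$$c_A\ge\tau-n_j\ge0,\qquad c_D\le2(\tau-n_j)\le2c_A.$$
If $n_j<\tau$, the rule says that $j$ strictly prefers $\pi_g$ to $A$. If $n_j=\tau$, then everyone in $A$ has size $\tau$, and by (4) they all weakly prefer $\pi_g$. ∎

### Case 3: small and large players with $n_s<\tau<n_\ell$

Call $\ell\in\{0,\dots,L\}$ *acceptable* if $\ell=0$ or $\pi(S,\ell)\succeq_L\pi(0,1)$. Let $\ell^*$ be the acceptable value for which $\pi(S,\ell)$ is best for the small players, with ties broken toward larger $\ell$. By (1), finding it takes $O(L)$ arithmetic operations.

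**Theorem 5.4.** *The arrangement consisting of $\pi(S,\ell^*)$ and $L-\ell^*$ lone large players is individually stable.*

*Proof.* Each large player does at least as well as it would alone, and by (4) pairing with another large player is worse than being alone. The only other move for a large player is to join $\pi(S,\ell^*)$. If it gained by doing so and the small players consented, then $\ell^*+1$ would be acceptable and at least as good for the small players. This contradicts the choice of $\ell^*$.

A small player can move only to $\pi(1,\ell)$ with $\ell\in\{0,1\}$. For such a player, a group $D$ of small players has $0<c_D=\tau-n_s\le c_A$ for every $A$. The rule therefore gives $\pi(1,\ell)\preceq_S\pi(S,\ell)$. If $\ell$ is acceptable, then $\pi(S,\ell)\preceq_S\pi(S,\ell^*)$, and we are done. Otherwise $\ell=1$, and a lone large player is harmed by merging with the small players. By Corollary 5.1 they are harmed too, so $\pi(S,1)\prec_S\pi(S,0)\preceq_S\pi(S,\ell^*)$. ∎

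This is the same arrangement as in [1], which chooses between $0$ and the largest acceptable value $\ell'$. Indeed, for $0<\ell<\ell'$ the rule shows that small players strictly prefer $\ell-1$ or $\ell+1$ to $\ell$. Hence $\ell^*\in\{0,\ell'\}$.

## 6 Coarse-grained federation

By (2), having partners is always strictly better than being alone. A player ranks its nonempty partner sets $T$ by $F_\tau(T)$, so it applies the rule with $c_T=q_T+\tau>0$. The next theorem is part 2 of the Main Theorem.

**Theorem 6.1.** *If $\pi(S,0)\succ_S\pi_g$, then $\{\pi(S,0),\pi(0,L)\}$ is strictly core stable. Otherwise $\pi_g$ is strictly core stable.*

*Proof.* We first show that *every favorite coalition of a small player is $\pi(S,0)$ or $\pi_g$*. Let $T\neq\emptyset$ be its partner set in a favorite coalition. Since $n_s+\tau\le c_T$, adding a small player would help, so none is missing. Suppose that $T$ contains one large player and omits another. If $n_\ell+\tau\le2c_T$, adding the second would help. If $n_\ell+\tau>2c_T$, then the first is not the only member of $T$, and removing it would help. So $T$ contains all of the large players or none.

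Next, a large player with no small partners gains from any addition, because either it is alone or $c_D\le n_\ell+\tau=c_T$. Thus
$$\pi(0,\ell)\prec_L\pi(0,L)\prec_L\pi_g\qquad(1\le\ell<L).\tag{5}$$

The stated arrangement gives the small players a favorite coalition. Let $C$ be a coalition outside the arrangement that all of its members weakly prefer. By (5), $C$ contains a small player, so $C$ is also a favorite of the small players. It cannot be $\pi_g$, since the arrangement is $\pi_g$ whenever $\pi_g$ is such a favorite. Hence $C=\pi(S,0)$, and none of its members strictly gains. ∎

The choice between the two arrangements has a closed form. Apply (3) with $A$ the other $S-1$ small players and $D$ the large players. This shows that $\pi_g\succeq_S\pi(S,0)$ exactly when
$$(S-1)\,n_s\,(n_\ell-2n_s-\tau)\le L\,n_\ell\,(n_s+\tau).$$
For $S=1$ both conditions hold automatically.

If all players have the same size, the argument for (5) makes $\pi_g$ everyone's unique favorite.

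## 7 Fine-grained federation

For completeness we recall the argument of [1] for the third method. Any weights available in a coalition are also available in $\pi_g$, after padding with zeros. So $\pi_g$ is a favorite of every player and is strictly core stable.

## 8 Conclusions and future directions

The stability theorems for two sizes all follow from the sign of (3). Under uniform federation, it makes single-size groups agree about merging. Under coarse-grained federation, it makes small players want all of the large players or none.

Lemma 4.3 holds for arbitrary sizes. It may therefore help with the question raised in [1] of whether the core is always nonempty, which we do not settle here.

## Appendix A: Expected error proofs

**Proof of Theorem 4.1.** Put $\xi_i=\hat\theta_i-\theta_i=(X_i^TX_i)^{-1}X_i^T\eta_i$ and $\delta_i=\theta_i-\mathbb E\theta_i$. Because the weights sum to one,
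$$Z:=\sum_i v_i\hat\theta_i-\theta_j=\sum_i v_i\xi_i+\sum_{i\ne j}v_i\delta_i-(1-v_j)\delta_j.$$
The players are independent, and $\xi_i$ has mean zero given the inputs and parameters. So all of the vectors $\xi_i$ and $\delta_i$ are centered and pairwise uncorrelated. Their covariances are $\mu_e\mathbb E[(X_i^TX_i)^{-1}]$ and $\Gamma$, respectively. Substitute into $\mathbb E(x^TZ)^2=\operatorname{tr}(\Sigma_j\mathbb E[ZZ^T])$. ∎

**Special cases for regression.** If the coordinates of $\theta_i$ are independent with variances $\sigma_k^2$, then $\operatorname{tr}(\Sigma_j\Gamma)=\sum_k\mathbb E[x_k^2]\sigma_k^2$.

If all inputs are i.i.d. $N(0,\Sigma)$ with a common nonsingular $\Sigma$, and $n_i>d+1$, then the inverse Wishart mean is $\mathbb E[(X_i^TX_i)^{-1}]=\Sigma^{-1}/(n_i-d-1)$ [7]. The first trace in Theorem 4.1 is then $d/(n_i-d-1)$. Approximating it by $d/n_i$, as [1] does, gives the mean estimation game with parameters $d\mu_e$ and $\operatorname{tr}(\Sigma\Gamma)$.

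**Proof of Corollary 4.2.** In mean estimation, Theorem 4.1 reads
$$\frac{err_j}{\sigma^2}=\tau\sum_i\frac{v_i^2}{n_i}+\sum_{i\ne j}v_i^2+(1-v_j)^2.$$
With $v_i=n_i/N_C$, this equals $1+(\tau+q_C-2n_j)/N_C$, which is (1). In particular, a lone player has $err_j/\sigma^2=\tau/n_j$.

For (2), let $T=C\setminus\{j\}$ be nonempty. The coarse-grained weights are $v_j=1-\lambda$ and $v_i=\lambda n_i/N_T$ for $i\in T$, where $\lambda=(1-w)N_T/N_C$ ranges over $[0,N_T/N_C]$. Therefore
$$\frac{err_j}{\sigma^2}=(1-\lambda)^2\alpha+\lambda^2\beta,\qquad \alpha=\frac{\tau}{n_j},\quad\beta=1+F_\tau(T).$$
Completing the square gives the minimum $(1/\alpha+1/\beta)^{-1}$, attained at $\lambda=\alpha/(\alpha+\beta)$. This value lies in the allowed range because $\alpha n_j=\tau<\beta N_T$. ∎
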